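# Short proofs of sharp bounds for unit distance paths and cycles on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl and Woodruff determined, up to a polylogarithmic factor, the maximum number of unit distance paths with $k$ vertices among $n$ points on the sphere of radius $1/\sqrt2$. We give a short proof that uses only the Szemerédi–Trotter theorem and removes the polylogarithmic factor. We also give short proofs, again without logarithms, of their theorems on cycles on this sphere and on 3-regular unit distance graphs in $\mathbb R^3$.

## 1. Introduction

Let $\mathbb S$ be the sphere of radius $1/\sqrt2$ centred at the origin of $\mathbb R^3$. Two of its points are at distance 1 exactly when they are orthogonal, and we then call them *adjacent*. A *$k$-path* is a sequence $(p_1,\dots,p_k)$ of distinct points in which consecutive points are adjacent. It is a *$k$-cycle* if $p_k$ is also adjacent to $p_1$. Let $P_k(n)$ and $C_k(n)$ be the maximum numbers of $k$-paths and $k$-cycles in a set of $n$ points of $\mathbb S$.

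Define $f$ by
$$f(1)=1,\quad f(2)=\tfrac43,\quad f(3)=f(4)=2,\quad f(5)=3,\qquad f(k+5)=f(k)+2.$$
Equivalently, $f(k)=\lfloor 2(k+3)/5\rfloor$, with $2/3$ subtracted when $k\equiv2\pmod5$. The main theorem is the following.

**Theorem 1.** For every fixed $k\ge1$, we have $P_k(n)=\Theta(n^{f(k)})$.

It has two companions.

**Theorem 2.** We have $C_4(n)=\Theta(n^2)$. For every fixed $k\ge5$ other than $6,7,9$, we have $C_k(n)=\Theta(n^{f(k)-1})$.

**Theorem 3.** Let $G$ be a fixed graph with $k$ vertices and minimum degree at least 3. Any $n$ points in $\mathbb R^3$ contain $O(n^{k/2})$ unit distance copies of $G$.

### Previous results

Palsson, Senger and Sheffer [PSS] posed the problem of counting unit distance paths in the plane. Frankl and Kupavskii [FK] obtained almost sharp bounds for it. Frankl and Woodruff [FW] proved Theorems 1–3 up to polylogarithmic factors, with $G$ required to be 3-regular in Theorem 3. These are the best bounds, and the only proofs, that I know of.

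Their proof of Theorem 1 is an induction with nine base cases. The case $k=4$ is taken from the theorem of [FK], transferred to the sphere. That theorem is proved by a further induction, over paths with end sets of varying sizes, with a dyadic decomposition at each step.

### What is new

All three theorems are proved here without logarithmic factors, and the proofs are simpler in the following ways.

- **Paths (Section 2).** The theorem of [FK] is not needed. One sum over degrees shows that there are $O(n^2)$ paths with four vertices. The remaining base cases are immediate, and one induction step covers all $k\ge6$.
- **Cycles (Section 3).** The proof in [FW] divides into cases by the residues modulo 5 of the lengths of two or three arcs, with further degenerate cases. We only look at the shortest gap between antipodal pairs. The estimate needed from [FK] is proved in full, without logarithms.
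- **Graphs in $\mathbb R^3$ (Section 4).** The proof in [FW] uses cuttings, a system of recurrences and a linear program. We apply the Cauchy–Schwarz inequality once per vertex.

Section 2 is a complete proof of Theorem 1 and uses nothing from the later sections.

Several ideas are borrowed. Observations (T1) and (T2) below, cutting a path at its fifth vertex, and the use of poles and equators in the constructions come from [FW]. Separating the points of degree above a square-root threshold, and building the constructions inductively, come from [FK].

We write $X\ll Y$ for $X=O(Y)$. Implied constants depend only on the number of vertices of the pattern being counted. The only outside result used is the following.

**Szemerédi–Trotter theorem [ST].** Any $a$ points and $b$ lines in the real plane have $O((ab)^{2/3}+a+b)$ incidences.

## 2. Paths: proof of Theorem 1

Fix a set $V\subset\mathbb S$ of $n$ points, and let $W_k$ be its number of $k$-paths.

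### 2.1 Preliminaries

Call an interior index $i$ of a path a *turn* if $p_{i-1}=-p_{i+1}$.

- **(T1)** If $i$ is not a turn, then $p_{i-1}$ and $p_{i+1}$ are linearly independent, so they leave at most two choices for $p_i$. We say that $p_i$ is *forced*.
- **(T2)** The indices $i$ and $i+2$ are not both turns, since otherwise $p_{i-1}=p_{i+3}$.
- **(T3)** A given point $p_1$ starts at most $3n$ paths $(p_1,p_2,p_3)$. Indeed, at most $n$ of them have $p_3=-p_1$, and by (T1) there are at most $2n$ others.

For $A,B\subseteq V$, let $e(A,B)$ be the number of adjacent pairs in $A\times B$. There is an absolute constant $K\ge1$ such that
$$e(A,B)\le K\big((|A||B|)^{2/3}+|A|+|B|\big).\tag{1}$$
To see this, rotate so that no point of $V$ has a zero coordinate. Send $(x,y,z)\in A$ to the point $(x/z,y/z)$, and $(\alpha,\beta,\gamma)\in B$ to the line $\alpha X+\beta Y+\gamma=0$. Both maps are at most two-to-one, and adjacent pairs become incidences. So (1) follows from the Szemerédi–Trotter theorem.

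We need the usual consequence for rich points. For $A\subseteq V$ of size $a\ge1$ and an integer $r\ge1$, let $A_r$ be the set of points of $V$ with at least $r$ neighbours in $A$. Put $R=R(A)=\lceil2K\sqrt a\,\rceil$. Then
$$|A_r|\ll a^2/r^3\quad\text{for }2K\le r\le R,\qquad\text{and}\qquad e(A,A_R)\ll a.\tag{2}$$
Indeed, apply (1) to the right side of $r|A_r|\le e(A,A_r)$. For $r\ge2K$ the term $K|A_r|$ is absorbed by the left side, which gives $|A_r|\ll a^2/r^3+a/r$. For $r\le R$ we have $a/r\ll a^2/r^3$. In particular $|A_R|\ll\sqrt a$, and (1) then gives $e(A,A_R)\ll a$.

### 2.2 Paths with four vertices

**Lemma 4.** $W_4\ll n^2$.

*Proof.* Take $A=V$, so that $A_r$ is the set of points $v$ of degree $d(v)\ge r$, and $R\ll\sqrt n$.

If $p_2\in A_R$, there are $O(n)$ choices for $(p_1,p_2)$ by (2), and then at most $3n$ choices for $(p_3,p_4)$ by (T3). The case $p_3\in A_R$ is symmetric.

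An adjacent pair $(u,v)$ with $d(u),d(v)<R$ is the middle of at most $d(u)d(v)$ paths. It lies in $A_r\times A_s$ for exactly $d(u)d(v)$ pairs $(r,s)$, all with $r,s<R$. By (1), the number of remaining paths is therefore at most
$$\sum_{r,s<R}e(A_r,A_s)\ll\Big(\sum_{r<R}|A_r|^{2/3}\Big)^2+R^2n.$$
This is $O(n^2)$, because (2) and the trivial bound $|A_r|\le n$ give
$$\sum_{r<R}|A_r|^{2/3}\ll\int_0^\infty\min\big(n^{2/3},\,n^{4/3}x^{-2}\big)\,dx=2n.\qquad\square$$

### 2.3 The upper bound

We prove $W_k\ll n^{f(k)}$ by induction on $k$. For $k\le5$, (1), (T3) and Lemma 4 give
$$W_1=n,\quad W_2\ll n^{4/3},\quad W_3\le3n^2,\quad W_4\ll n^2,\quad W_5\le nW_4\ll n^3.$$

Let $k\ge6$. If 5 is not a turn, then $p_5$ is forced by the other vertices. There are at most $2W_4W_{k-5}\ll n^{f(k)}$ such paths.

If 5 is a turn, then $p_4=-p_6$, and $p_3$ is forced by (T2). Choosing $(p_1,p_2)$ and $(p_5,\dots,p_k)$ bounds the number of these paths by
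$$2W_2W_{k-4}\ll n^{4/3+f(k-4)}.$$
The difference $f(k)-f(k-4)$ has period 5, and equals $\frac53,\frac43,2,1,2$ for $k=6,\dots,10$. So this bound suffices unless $k\equiv4\pmod5$. In that case $k\ge9$, and we use that $p_7$ is also forced by (T2). Choosing $(p_1,p_2)$, $(p_5,p_6)$ and $(p_8,\dots,p_k)$ gives the bound
$$4W_2^2\,W_{k-7}\ll n^{8/3+f(k-7)}=n^{f(k)}.$$

### 2.4 The lower bound

Take $z\in\mathbb S$ and a set $X$ of $n$ points on its equator $E=\mathbb S\cap z^\perp$. For distinct $x,x',x''\in X$, the sequence $(x,z,x',-z,x'')$ is a path. These paths and their initial segments give the lower bound for $k=1,3,4,5$.

For $k=2$ we use Elekes's grid [E]. Rescale onto $\mathbb S$ the integer vectors
$$(x,y,1)\quad(1\le x\le t,\ 1\le y\le2t^2),\qquad(\alpha,-1,\beta)\quad(1\le\alpha\le t,\ 1\le\beta\le t^2).$$
Among these $3t^3$ points, the solutions of $y=\alpha x+\beta$ give $t^4$ adjacent pairs.

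To pass from $k$ to $k+5$, take an $n$-point set $Q$ with $P_k(n)$ paths. Choose $z$ so that $E\cup\{\pm z\}$ misses $Q$. Add to $Q$ the points $\pm z$, an $n$-point set $X\subset E$, and, for each $q\in Q$, the two points of $E$ adjacent to $q$. Every $k$-path of $Q$ extends to the paths
$$(p_1,\dots,p_k,\ c,\ z,\ x,\ -z,\ x'),\tag{3}$$
where $c\in E$ is adjacent to $p_k$, and $x,x'\in X\setminus\{c\}$ are distinct. Hence
$$P_{k+5}(4n+2)\ge(n-1)(n-2)\,P_k(n).$$
Since these maxima are nondecreasing in $n$, induction gives $P_k(n)=\Omega(n^{f(k)})$ for every $k$. This proves Theorem 1. $\square$

## 3. Cycles: proof of Theorem 2

### 3.1 Paths without turns

Put $\sigma(j)=(j+3)/3$ if $3\mid j$, and $\sigma(j)=(j+2)/3$ otherwise.

**Lemma 5.** The set $V$ contains $O(n^{\sigma(j)})$ paths with $j$ vertices and no turns.

The induction below follows the scheme of [FK, Section 3.2]. A different weight on the end sets makes the sums converge, so no dyadic decomposition is needed.

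*Proof.* Let $S_j(A,B)$ count the $j$-paths without turns that start in $A$ and end in $B$. Put $w(A)=\sqrt{|A|}+n^{1/6}$. Since $w(V)\le2\sqrt n$, it suffices to prove that, for all $A,B\subseteq V$,
$$S_j(A,B)\ll n^{\sigma(j)-1}\,w(A)\,w(B).\tag{4}$$
We may assume that $a=|A|$ and $b=|B|$ are positive. For $j=1,2,3$, inequality (4) follows from
$$S_1(A,B)\le\sqrt{ab},\qquad S_2(A,B)\ll n^{1/3}\sqrt{ab}+\sqrt{na}+\sqrt{nb},\qquad S_3(A,B)\le2ab\le2n\sqrt{ab}.$$
The second bound uses (1), and the third uses (T1).

Next, use $|A_r|\le n$ for all $r$, and (2) for $r\ge2K$. With $R=R(A)$, this gives
$$\sum_{r<R}w(A_r)\ll\sqrt n+\int_0^\infty\min\big(\sqrt n,\,ax^{-3/2}\big)\,dx+Rn^{1/6}\ll\sqrt n+a^{2/3}n^{1/6}\le n^{1/3}w(A).\tag{5}$$

Let $j\ge4$. If $p_2\in A_R$, choose $(p_1,p_2)$ and $(p_4,\dots,p_j)$, which force $p_3$. By (2) and induction, the number of these paths is
$$\ll a\,S_{j-3}(V,B)\ll a\,n^{\sigma(j)-3/2}\,w(B)\le n^{\sigma(j)-1}w(A)w(B).$$

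For the other paths, the number of choices for $p_1$ given the rest is at most the number of $r<R$ with $p_2\in A_r$. By (5) and induction, they number at most
$$\sum_{r<R}S_{j-1}(A_r,B)\ll n^{\sigma(j-1)-2/3}\,w(A)w(B).$$
This proves (4) unless $3\mid j-1$.

If $3\mid j-1$, do the same at both ends. The paths with $p_{j-1}\in B_{R(B)}$ are bounded in the same way as those with $p_2\in A_{R(A)}$. The paths with neither property number at most
$$\sum_{r<R(A)}\ \sum_{s<R(B)}S_{j-2}(A_r,B_s)\ll n^{\sigma(j-2)-1/3}\,w(A)w(B).$$
Here $\sigma(j-2)-\frac13=\sigma(j)-1$, so (4) holds. $\square$

### 3.2 The upper bound

Read the indices of a cycle modulo $k$, and define turns as before. For $k\ge5$, (T1) and (T2) remain valid.

There are at most $W_4\ll n^2$ cycles of length 4. A 5-cycle has an index that is not a turn, so there are at most $10W_4\ll n^2$ of them.

Now let $k\ge8$ and $k\ne9$. Write $k=5q+\rho$ with $0\le\rho\le4$. The target exponent is
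$$f(k)-1=\frac{k+m}3,\qquad\text{where }m=\begin{cases}q&\text{if }\rho\in\{0,3\},\\ q-1&\text{otherwise.}\end{cases}$$
There are at most $2^k$ possible sets of turns, so we may fix this set. The *gaps* are the distances from each turn to the next one around the cycle. A single turn has one gap, equal to $k$.

**Case 1: there are no turns.** The path $(p_1,\dots,p_{k-1})$ forces $p_k$, so Lemma 5 gives $O(n^{\sigma(k-1)})$ cycles. We have $\sigma(k-1)\le(k+2)/3$, which suffices when $m\ge2$. The remaining values are $k=8,11,12,14$. For these, $m=1$ and $\sigma(k-1)=(k+1)/3$.

**Case 2: some gap $s$ is at most 4.** Relabel so that $0$ and $s$ are turns. By (T2), $s\ne2$. Choose $(p_6,\dots,p_k)$ in $W_{k-5}\ll n^{f(k)-2}$ ways. This determines $p_1=-p_{k-1}$. By (T2) and (T3), there are $O(n)$ ways to finish:

- If $s=1$, choose $(p_5,p_4)$. Then $p_2=-p_k$, and $p_3$ is forced.
- If $s=3$, choose $(p_2,p_3)$. Then $p_4=-p_2$, and $p_5$ is forced.
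- If $s=4$, choose $(p_5,p_4)$. Then $p_3=-p_5$, and $p_2$ is forced.

**Case 3: there are turns, and all gaps are at least 5.** For each turn $i$, with next turn $i+s$, choose the path $(p_i,\dots,p_{i+s-3})$. It has $s-2\ge3$ vertices and no turns. Once all these paths are chosen, each $p_{i+s-1}=-p_{i+s+1}$ is known, and each $p_{i+s-2}$ is forced.

Now $\sigma(s-2)$ equals $(s+1)/3$ if $s\equiv2\pmod3$, and $s/3$ otherwise. So Lemma 5 gives $O(n^{(k+h)/3})$ cycles, where $h$ is the number of gaps congruent to 2 modulo 3. The gaps sum to $k$, so there are at most $q$ of them, and $h\le q$. If $h=q$, then every gap is 5 plus a multiple of 3, so $\rho\in\{0,3\}$. Thus $h\le m$ in all cases.

### 3.3 The lower bound

For $k=4$, use the cycles $(z,x,-z,x')$ with distinct $x,x'\in X$, as in Section 2.4. For $k=5$, also add the image $\bar x$ of each $x\in X$ under a rotation of $E$ through a right angle. Then use the cycles $(z,x',-z,x,\bar x)$ with $x'\in X\setminus\{x,\bar x\}$.

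For $k\ge6$, apply the construction leading to (3) to an $n$-point set with $P_{k-5}(n)$ paths. Each such path closes up to the cycles
$$(p_1,\dots,p_{k-5},\ c,\ z,\ x,\ -z,\ c').$$
Here $c\in E$ is adjacent to $p_{k-5}$, the point $c'\ne c$ is one of the two points of $E$ adjacent to $p_1$, and $x\in X\setminus\{c,c'\}$. Hence
$$C_k(4n+2)\ge(n-2)\,P_{k-5}(n)=\Omega(n^{f(k)-1}).$$
This proves Theorem 2. $\square$

## 4. Graphs in $\mathbb R^3$: proof of Theorem 3

The only geometric fact needed is that at most two points of $\mathbb R^3$ are at distance 1 from three given distinct points. Indeed, the points equidistant from all three form a line or the empty set, and a line meets a sphere at most twice. We combine the triple count of Kővári, Sós and Turán [KST] with an induction in the style of Loomis and Whitney [LW].

Let $G$ have vertex set $\{1,\dots,k\}$. For pairwise disjoint finite sets $V_1,\dots,V_k\subset\mathbb R^3$, let $N(V_1,\dots,V_k)$ count the tuples $(p_1,\dots,p_k)\in V_1\times\dots\times V_k$ with $|p_i-p_j|=1$ for every edge $ij$ of $G$.

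**Claim.** If at most $m$ of the sets $V_i$ have more than one point, then
$$N(V_1,\dots,V_k)\le2^{m/2}\prod_{i=1}^k|V_i|^{1/2}.$$

*Proof.* We use induction on $m$. If every set has at most one point, the claim is trivial. Otherwise, relabel so that $|V_1|>1$ and $2,3,4$ are neighbours of $1$ in $G$.

For $x\in V_1$, let $d_i(x)$ be the number of points of $V_i$ at distance 1 from $x$. To count the tuples with $p_1=x$, replace $V_1$ by $\{x\}$, and keep in $V_2,V_3,V_4$ only the points at distance 1 from $x$. The induction hypothesis applies to these sets. Summing over $x$ gives
$$N(V_1,\dots,V_k)\le2^{(m-1)/2}\Big(\prod_{i>4}|V_i|^{1/2}\Big)\sum_{x\in V_1}\sqrt{d_2(x)d_3(x)d_4(x)}.$$
The geometric fact gives $\sum_xd_2(x)d_3(x)d_4(x)\le2|V_2||V_3||V_4|$. By Cauchy–Schwarz, the last sum in the display is at most $\sqrt{2|V_1||V_2||V_3||V_4|}$. This proves the claim. $\square$

Given $n$ points, assign each independently and uniformly at random to one of $V_1,\dots,V_k$. Each labelled copy of $G$ is counted by $N(V_1,\dots,V_k)$ with probability $k^{-k}$. By the claim, there are therefore at most $k^k(2n)^{k/2}$ copies. This proves Theorem 3. $\square$
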